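\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Input-to-State Stability in the $L^\infty$ norm for entropy solutions\\ of hyperbolic systems with boundary disturbances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
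We consider networks of genuinely nonlinear $2\times2$ systems of balance laws under boundary feedback, with data that are small in amplitude only. We prove that the dissipativity conditions known for $C^1$ solutions give global entropy solutions that decay exponentially in $L^\infty$. If the two speeds of each edge have the same sign, they give Input-to-State Stability for all small bounded measurable disturbances. In general the same estimate holds for data of amplitude $\delta$ and disturbances of time scale $\tau$ as long as $\delta\ln(1/\tau)$ is small. This threshold is sharp. For a generic $2\times 2$ system of conservation laws with speeds of opposite signs, such as the subcritical Saint-Venant equations, arbitrarily small disturbances produce a response of order one, whatever the static feedback.
\end{abstract}

\section{Introduction}

Water in a network of canals, or gas in a network of pipes, obeys two balance laws on each edge, and the edges communicate through gates, valves and junctions. Near a constant equilibrium, and after a linear change of unknowns, such a network reads
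\begin{gather}
\partial_t\bu+\partial_x f(\bu)+B(\bu)=0,\qquad t\ge0,\quad x\in[0,L],\label{sys}\\
\bu_{\rm in}(t)=G(\bu_{\rm out}(t))+\bd(t),\qquad \bu(0,\cdot)=\bu_0,\label{bc}
\end{gather}
where
\begin{itemize}
\item[(a)] $\bu$ has $n=2N$ components, grouped in $N$ pairs called \emph{edges}, and the components of $f$ and $B$ belonging to an edge depend only on the two unknowns of that edge;
\item[(b)] $f$, $B$ and $G$ are smooth, $B(0)=G(0)=0$, and $f'(0)=\mathrm{diag}(\Lambda_1,\dots,\Lambda_n)$, where the $\Lambda_i$ are nonzero and the two speeds of an edge are distinct;
\item[(c)] the fields are genuinely nonlinear: $\kappa_i:=\partial^2f_i/\partial u_i^2(0)\neq0$;
\item[(d)] $\bu_{\rm in}(t)=(u_i(t,L-l_i))_i$ and $\bu_{\rm out}(t)=(u_i(t,l_i))_i$, with $l_i=L$ if $\Lambda_i>0$ and $l_i=0$ if $\Lambda_i<0$;
\item[(e)] $\bd(t)\in\R^n$ is a disturbance.
\end{itemize}
An edge is \emph{supercritical} if its two speeds have the same sign, and \emph{subcritical} otherwise.

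For classical solutions the stability of such systems has a long history. When $B=0$ and $\bd=0$, the condition $\rho_\infty(G'(0))<1$, recalled in \eqref{rho} below, gives exponential stability in the $C^1$ norm \cite{GrLi,Li,CB}. Source terms were included in \cite{Hayat}. Bastin, Coron and Hayat \cite{BCH} then proved that the same conditions give \emph{Input-to-State Stability} (ISS) in the $C^1$ norm: the state is bounded by a decaying term plus the sup norms of $\bd$ and $\bd'$. Their motivation was that the natural information on a physical disturbance is a bound on its amplitude. An estimate in terms of the amplitude alone is available for linear and semilinear systems \cite{KK,BCH}. In a quasilinear system, however, a small step or a small rapid oscillation creates shocks, and the classical theory no longer applies.

This leads to the following question. Does the amplitude of the data control the amplitude of the solution once shocks are allowed? In this article we answer it for \eqref{sys}--\eqref{bc}. Under the conditions of the $C^1$ theory, the answer is yes without disturbance, and it is yes for all small bounded measurable disturbances acting on supercritical edges. On subcritical edges it is yes as long as the time scale of the disturbance exceeds $e^{-c/\delta}$, where $\delta$ is the amplitude of the data (Theorems \ref{thhom} and \ref{thinh}). For much faster disturbances it is generically no, even with a perfectly absorbing feedback (Theorem \ref{thneg}).

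\section{Main results}

We write $|\cdot|$ for the max norm of a vector and $\|\cdot\|_\infty$ for the $L^\infty$ norm. We fix a small ball $\Omega\subset\R^2$ centered at $0$, whose radius depends only on $f$ and $G$. On an edge, with unknown $u\in\R^2$, an entropy pair is a pair $(\eta,q)$ such that $q'=\eta'f'$.

\begin{defn}\label{defsol}
An entropy solution of \eqref{sys}--\eqref{bc} on $[0,T]$ is a function $\bu\in C([0,T];L^1(0,L))$, with $\bu(t,\cdot)\in BV_{\rm loc}(0,L)$ for $t>0$, together with measurable boundary values $\bu(\cdot,0)$ and $\bu(\cdot,L)$, such that \eqref{bc} holds almost everywhere and such that, on every edge, all these functions take values in $\Omega$ and
\begin{multline}\label{ent}
\int_0^T\!\!\int_0^L\big(\eta(u)\partial_t\varphi+q(u)\partial_x\varphi-\eta'(u)B(u)\varphi\big)\,dx\,dt+\int_0^L\eta(u_0)\varphi(0,x)\,dx\\
+\int_0^T\big(q(u(t,0))\varphi(t,0)-q(u(t,L))\varphi(t,L)\big)\,dt\ge0
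\end{multline}
for all nonnegative $\varphi\in C^1_c([0,T)\times[0,L])$ and all smooth entropy pairs with $\eta$ convex on $\Omega$. A global entropy solution is one for which this holds for every $T$.
\end{defn}

The choice $\eta=\pm u_i$ shows that $\bu$ is a weak solution. It also shows that $f(\bu(\cdot,0))$ and $f(\bu(\cdot,L))$ are the weak traces of $f(\bu)$, so that the boundary values are determined by $\bu$.

\begin{defn}
The system is ISS for the $L^\infty$ norm if there are $C,\gamma,\delta_0>0$ such that, whenever $\|\bu_0\|_\infty+\|\bd\|_\infty\le\delta_0$, it has a global entropy solution satisfying
\begin{equation}\label{ISS}
\|\bu(t,\cdot)\|_\infty\le Ce^{-\gamma t}\|\bu_0\|_\infty+C\esssup_{s\in[0,t]}\big(e^{-\gamma(t-s)}|\bd(s)|\big),\qquad t\ge0 .
\end{equation}
\end{defn}

For $\tau\in(0,1/2]$, let $\cD_\tau$ be the set of $\bd\in L^\infty(\R_+;\R^n)$ such that
\[
\mathrm{TV}(d_i;[t,t+\tau])\le1\quad\text{for all $t\ge0$ and all components $i$ of the subcritical edges.}
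\]
No regularity is required of the components of the supercritical edges.

\subsection{The homogeneous case}

For an $n\times n$ matrix $K$, let
\begin{equation}\label{rho}
\rho_\infty(K)=\inf_{\Delta_1,\dots,\Delta_n>0}\ \max_i\sum_k|K_{ik}|\frac{\Delta_i}{\Delta_k}.
\end{equation}

\begin{thm}\label{thhom}
Assume that $B=0$ and $\rho_\infty(G'(0))<1$. There exist $C,\gamma,\delta_0>0$ with the following property. For all $\tau\in(0,1/2]$, $\bu_0\in L^\infty(0,L)$ and $\bd\in\cD_\tau$ such that
\begin{equation}\label{small}
\big(\|\bu_0\|_\infty+\|\bd\|_\infty\big)\ln(1/\tau)\le\delta_0,
\end{equation}
the system \eqref{sys}--\eqref{bc} has a global entropy solution satisfying \eqref{ISS}.
\end{thm}

The constants do not depend on $\tau$. Taking $\tau=1/2$, we see that the undisturbed system is exponentially stable in $L^\infty$, and that the system is ISS for the $L^\infty$ norm if all edges are supercritical. The next theorem shows that the logarithm in \eqref{small} cannot be improved.

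\begin{thm}\label{thneg}
Assume that $n=2$, $B=0$, $\Lambda_1<0<\Lambda_2$ and
\begin{equation}\label{generic}
\frac{\partial^2f_1}{\partial u_2^2}(0)\ne0 .
\end{equation}
For every $G$ there exist $c,T>0$ with the following property. For all $\delta\in(0,c]$ and $\tau\in(0,1/2]$ there is $\bd\in\cD_\tau$, with $\|\bd\|_\infty\le\delta$, such that \eqref{sys}--\eqref{bc} with $\bu_0=0$ has exactly one entropy solution on $[0,T]$, and
\begin{equation}\label{lower}
\sup_{t\le T}\|\bu(t,\cdot)\|_\infty\ge c\min\{1,\ \delta^2\ln(1/\tau)\}.
\end{equation}
\end{thm}

Thus the gain from $\bd$ to $\bu$ is unbounded whenever $\delta\to0$ and $\delta\ln(1/\tau)\to\infty$. With $\tau=\exp(-\delta^{-2})$ the response is of order one, so a nonlinear gain in \eqref{ISS} would not help. The two theorems give the following criterion.

\begin{cor}
Let $n=2$, $B=0$, $\Lambda_1<\Lambda_2$ and $\rho_\infty(G'(0))<1$, and assume \eqref{generic}. The undisturbed system is exponentially stable in $L^\infty$, and the system is ISS for the $L^\infty$ norm if and only if $\Lambda_1\Lambda_2>0$.
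\end{cor}

\subsection{The inhomogeneous case}

With a source term, a condition inside the domain appears, as it does for classical solutions.

\begin{thm}\label{thinh}
Let $M=B'(0)$ and $K=G'(0)$. Assume that there are positive functions $\psi_1,\dots,\psi_n\in C^1([0,L])$ such that, for every $i$,
\begin{gather}
\Lambda_i\psi_i'+M_{ii}\psi_i\ge\sum_{k\ne i}|M_{ik}|\psi_k\quad\text{on }[0,L],\label{Hint}\\
\sum_k|K_{ik}|\psi_k(l_k)<\psi_i(L-l_i).\label{Hbd}
\end{gather}
Then the conclusion of Theorem \ref{thhom} holds.
\end{thm}

Theorem \ref{thhom} is the particular case $\psi_i=1/\Delta_i$.

\begin{rmk}[Relation with the $C^1$ conditions]
Written for the weights $\psi_i^{-2}$, inequality \eqref{Hint} is the interior condition of \cite{Hayat,BCH}. Inequality \eqref{Hbd} holds as soon as, for some $\Delta_i>0$,
\[
\max_i\sum_k|K_{ik}|\frac{\Delta_i}{\Delta_k}<\frac{\min_i\Delta_i\psi_i(L-l_i)}{\max_i\Delta_i\psi_i(l_i)},
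\]
which is the boundary inequality used in \cite[Appendix A]{BCH}.
\end{rmk}

\begin{rmk}[Uniqueness]
Like the $BV$ result of \cite{CEGGP}, Theorems \ref{thhom} and \ref{thinh} do not assert uniqueness. The estimate is proved for every limit of the approximations of Section \ref{secscheme}. See \cite{CFK} for the uniqueness question on the whole line.
\end{rmk}

\section{Comparison with existing results}

\subsection{Stabilization of classical and entropy solutions}

The theorems of \cite{BCH} cover a disturbance $\delta\sin(\omega t)$ when $\omega\le c/\delta$. Theorem \ref{thinh} covers $\omega\le e^{c/\delta}$ on subcritical edges and every $\omega$ on supercritical ones. It needs no compatibility condition, and $\bu_0$ may have infinite variation.

For entropy solutions, the closest results that we know are the following two, both without disturbance or source term. Coron, Ervedoza, Ghoshal, Glass and Perrollaz \cite{CEGGP} prove exponential stability for one supercritical $2\times2$ system and data of small total variation. Bastin, Coron and Hayat \cite{BCH26} prove exponential stability in $L^\infty$ for scalar laws that are coupled only at the boundary, where a maximum principle holds.

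As an example, consider the Saint-Venant equations, with flux $(Q,\,Q^2/H+gH^2/2)$, near a noncritical uniform flow. The second derivative of the flux in the direction of an eigenvector $(1,\lambda_i)$ is $(0,3g)$, which is parallel to neither eigenvector. Hence (c) and \eqref{generic} hold. Without slope and friction, a channel with $\rho_\infty(G'(0))<1$ is therefore ISS for the $L^\infty$ norm in the torrential regime, and is not in the fluvial regime.

\subsection{The theory of Glimm and Lax}

On the whole line, Glimm and Lax \cite{GL} constructed solutions of genuinely nonlinear $2\times2$ systems for small $L^\infty$ data. Bianchini, Colombo and Monti \cite{BCM} extended their theorem by front tracking. The restriction to two equations is a real one: some $3\times3$ systems amplify the sup norm of small solutions by arbitrarily large factors in bounded time \cite{JMR}.

From \cite{GL,BCM} we take the idea that the spreading of rarefactions bounds the total variation scale by scale. A feedback problem requires two more things. First, the bound must hold up to a boundary that reflects waves and injects new ones (Proposition \ref{proploc}). Second, the waves cross the domain infinitely often, so the amplitude must be propagated with a constant close to $1$, although no maximum principle is available (Proposition \ref{propmax}).

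\section{Definition of the approximate solutions}\label{secscheme}

The constants $C$ and $c$ never depend on $\tau$, on the data or on the approximation parameters. Replacing some $u_i$ by $-u_i$, we assume $\kappa_i>0$. After a dilation of time, which maps $\cD_\tau$ into itself, we assume $|\Lambda_i|\le1/2$. When working on one edge we number its families $1,2$, with $\Lambda_1<\Lambda_2$, and we write $j=3-i$. We fix $c_0>0$ such that, on $\Omega$, the eigenvalues of $f'$ satisfy $c_0<|\lambda_i|<1$ and $\inf\lambda_2>\sup\lambda_1$. An end of an edge is an \emph{inlet} if both families enter there, an \emph{outlet} if both leave, and is \emph{mixed} otherwise.

\subsection{Waves and entropies}

We recall some classical facts \cite{Bressan,Dafermos}. Each edge has Riemann coordinates $w=u+O(|u|^2)$, in which the $i$-rarefaction curves are parallel to $e_i$, and $\partial\lambda_i/\partial w_i(0)=\kappa_i$. An $i$-wave of size $\sigma$ with left state $w$ has right state
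\begin{equation}\label{curve}
w+\sigma e_i+a_i(w,\sigma)\min(\sigma,0)^3e_j,
\end{equation}
where $a_i$ is smooth. Its \emph{strength} is $|\sigma|$. It is a rarefaction if $\sigma>0$ and a shock if $\sigma<0$. The speed $s$ of a shock lies strictly between the values of $\lambda_i$ on its two sides. It differs by $O(\sigma^2)$ from the mean of $\lambda_i(w+\xi e_i)$ over $\xi\in[\sigma,0]$, and $[q]-s[\eta]\le0$ for every convex entropy. Brackets denote the right value minus the left value. Two small states are joined by a $1$-wave followed by a $2$-wave, whose sizes are $C^2$ functions of the states.

In these coordinates entropy pairs are defined by $\partial_iq=\lambda_i\partial_i\eta$, so that entropies are the solutions of
\[
(\lambda_1-\lambda_2)\partial_1\partial_2\eta+\partial_2\lambda_1\,\partial_1\eta-\partial_1\lambda_2\,\partial_2\eta=0 .
\]
This linear equation has a smooth solution for any compatible smooth data on two lines $w_1=\text{const}$ and $w_2=\text{const}$ (Goursat problem). In particular, for $\alpha_1,\alpha_2>0$ there is an entropy
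\begin{equation}\label{quad}
\eta=\alpha_1w_1^2+\alpha_2w_2^2+O(|w|^3),
\end{equation}
and it is strictly convex in $u$ near $0$. We call it $\eta_0$ when $\alpha_1=\alpha_2=1$.

\subsection{The scheme}

We use front tracking \cite{DiP76,Bressan} with two adjustments. The boundary condition is enforced only at discrete times, and the rarefaction fronts are refined at these times.

Let $h>0$ be small, with $L/h$ an integer, and let $t_k=kh$ be the \emph{sampling times}. Set $\bd^0=0$, and let $\bd^k$ be the mean of $\bd$ on $[t_{k-1},t_k]$ for $k\ge1$. Start from the averages of $\bu_0$ on cells of length $h$. At time $t_k$ do the following.
\begin{enumerate}
\item If $k\ge1$, replace every state $w$ by $w-h\widetilde B(w)$, where $\widetilde B=(\partial w/\partial u)B=Mw+O(|w|^2)$.
\item Solve the Riemann problem at every jump.
\item \emph{Emit} one wave for each of the $n$ components, at the end where it enters, so that the new traces satisfy $\bu_{\rm in}=G(\bu_{\rm out})+\bd^k$.
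\item Let $N_k$ be the total number of jumps and ends. Choose $\varepsilon_k>0$, nonincreasing in $k$, with
\begin{equation}\label{eps}
N_k\varepsilon_k\le h^3 .
\end{equation}
\end{enumerate}
On $(t_k,t_{k+1})$, solve the Riemann problem whenever two fronts collide, and delete a front when it reaches an end. In the latter case we say that it \emph{exits}.

On $[t_k,t_{k+1})$, a rarefaction of size $\sigma>2\varepsilon_k$ is split into $\lceil\sigma/\varepsilon_k\rceil$ equal fronts, and any other wave is a single front. Each new $i$-front receives a speed strictly between the values of $\lambda_i$ on its two sides, and within $\varepsilon_k$ of the exact speed if it is a shock. Consequently \emph{two rarefaction fronts of the same family never collide}. Avoiding finitely many values of each speed, we ensure that collisions are binary and interior, and that no collision or exit occurs at a sampling time.

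We denote the approximate solution by $w$, or by $\bu^h$ in the original variables. Collisions, emissions and the resolutions of a front in steps 1--2 are called \emph{events}. Simultaneous events are treated one after the other. Quantities are evaluated just after the events, and at the location of a front or a fan, $w(t,x)$ stands for any of its states.

Step 3 is solvable by the implicit function theorem. Indeed, by \eqref{curve}, the derivative of $\bu_{\rm in}-G(\bu_{\rm out})$ with respect to the $n$ sizes is $\mathrm{diag}(\pm1)$ at the origin. The equations for the subcritical components do not involve the inlets, and they were satisfied at time $t_{k-1}$ with $\bd^{k-1}$. Hence the strength $E^k$ emitted at the mixed ends at time $t_k$, $k\ge1$, satisfies
\begin{equation}\label{emit}
E^k\le C\Big(\sum_{i\ \rm subcritical}|d_i^k-d_i^{k-1}|+\text{strength exiting during }(t_{k-1},t_k)+h\Big).
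\end{equation}

The \emph{defect} of a collision or of a resolution is $\sum_i|\sigma_i^{\rm out}-\sigma_i^{\rm in}|$, where $\sigma_i^{\rm in}$ and $\sigma_i^{\rm out}$ are the sums of the sizes of the incoming and outgoing $i$-fronts. In terms of the incoming sizes, the defect is at most
\begin{equation}\label{defect}
\begin{cases}
C|\sigma\tilde\sigma|(\sigma^2+\tilde\sigma^2)&\text{for a collision of different families,}\\
C|\sigma\tilde\sigma|(|\sigma|+|\tilde\sigma|)&\text{for a collision within one family,}\\
Ch|\sigma|&\text{for a resolution at time $t_k$, $k\ge1$.}
\end{cases}
\end{equation}
Indeed, by \eqref{curve}, the first bound controls the change of the right state when the two waves are permuted, and the second its change when they are replaced by one wave of size $\sigma+\tilde\sigma$. For the third, step 1 moves the left state by $O(h)$ and changes the jump by $O(h|\sigma|)$.

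\section{Proof of Theorems \ref{thhom} and \ref{thinh}}

It suffices to prove Theorem \ref{thinh}. We work on a time interval where the approximate solution is defined, has finitely many events, and satisfies $|w|\le\delta$ with $\delta$ small. All strengths are then at most $2\delta$.

For a closed interval $J$ in an edge, let $V_i(t;J)$ be the total strength of the $i$-fronts in $J$ at time $t$. Let $V_i^+(t;J)$ be the part due to rarefactions, and let $V=V_1+V_2$. A \emph{strip} over $[s,t]$ is a set $D$ with sections $D(t')=[a(t'),b(t')]\cap[0,L]$, $s\le t'\le t$, where $a$ and $b$ are affine and $s$ is a sampling time. Sections may be empty. Considering the events in $D$ after time $s$, we denote by
\begin{itemize}
\item $\cI(D)$ the sum of the defects of the collisions,
\item $\cS(D)$ the sum of the defects of the resolutions,
\item $E_i(D)$ the strength emitted in the family $i$, and $E=E_1+E_2$.
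\end{itemize}
We set $F(D)=V(s;D(s))+E(D)+\cI(D)+\cS(D)$.

A strip is \emph{isolated} if no front can enter it across the lines $x=a(t')$ and $x=b(t')$. This is the case if $\dot a=1$ and $\dot b=-1$. In an isolated strip,
\begin{equation}\label{balance}
V_i(t';D(t'))+\big(\text{strength of the $i$-fronts that have left $D$}\big)\le V_i(s;D(s))+E_i+\cI+\cS .
\end{equation}
In the same way $F$ bounds $V(t';D(t'))$, the total strength that leaves $D$, and the sum of $\min(|\sigma|,|\tilde\sigma|)$ over the collisions of a shock with a rarefaction of its family.

\subsection{Interactions and decay}

The first lemma is a variant of the estimate of Glimm \cite{Glimm}. It does not require $F$ to be small.

\begin{lem}\label{lemint}
\begin{itemize}
\item[(i)] In an isolated strip, $\cI\le C\delta^2F(1+F)$ and $\cS\le C(t-s)F$.
\item[(ii)] Let $D$ be a union of disjoint isolated strips over $[s,t]$. Assume that $F\le F_0+C_0(\cI+\cS)$ holds for $D$ stopped after any event. If $\delta$ and $t-s$ are small enough in terms of $F_0$ and $C_0$, then $F(D)\le2F_0+4C_0$.
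\end{itemize}
\end{lem}

\begin{proof}
(i) The bound on $\cS$ follows from \eqref{defect}. By \eqref{defect} again, the collisions of a shock with a rarefaction of its family contribute at most $C\delta^2F$ to $\cI$.

Let $Q$ be the sum of $|\sigma\tilde\sigma|$ over the pairs in $D(t')$ made of a $2$-front and a $1$-front to its right. Initially $Q\le F^2$. A collision of different families removes the term $|\sigma\tilde\sigma|$. Apart from this, an event increases $Q$ by at most $CF$ times its defect or its emitted strength. Hence $\sum|\sigma\tilde\sigma|\le CF^2$ over the collisions of different families, and they contribute at most $C\delta^2F^2$.

Let $W$ be the sum of $|\sigma|^3$ over the shocks in $D(t')$, so that $0\le W\le4\delta^2F$. The merging of two shocks adds $3|\sigma\tilde\sigma|(|\sigma|+|\tilde\sigma|)$ to $W$, up to the effect of the defect. The losses of $W$ come from defects, from cancellations and from fronts that leave, and they sum to at most $C\delta^2F$. So the mergings contribute at most $C\delta^2F$.

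(ii) By (i) we have $C_0\cS\le F/2$, so $F\le2F_0+2C_0\cI$. If $\cI\le1$ before an event, then $\cI\le2$ after it. Thus $F\le2F_0+4C_0$, and (i) gives $\cI\le1$ again.
\end{proof}

Fix $A$ such that $|\lambda_i(w)-\Lambda_i|<A\delta$ whenever $|w|\le\delta$. The \emph{$i$-tube} below $(t,J)$ is the set $\Gamma$ with sections
\[
\Gamma(t')=\big\{x\in[0,L]:\ \dist\big(x+\Lambda_i(t-t'),J\big)\le A\delta(t-t')\big\},\qquad t'\le t .
\]
No $i$-front enters it through its sides. The next lemma measures the spreading of rarefactions by a corrected width, an idea that comes from \cite{GL,BrCo}. The refinement \eqref{eps} allows us to apply it to the approximate solution itself.

\begin{lem}\label{lemdec}
Let $s$ be a sampling time with $0<t-s\le1$. Let $\Gamma$ be the $i$-tube below $(t,J)$, restricted to $[s,t]$, and let $\overline V=\sup_{t'}V(t';\Gamma(t'))$. Then
\begin{gather}
V_i^+(t;J)\le C\Big(\frac{|J|}{t-s}+E_i(\Gamma)+\cI(\Gamma)+(\delta+t-s)\overline V+h^3\Big),\label{dec}\\
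V_i(t;J)\le2V_i^+(t;J)+2\delta+C\delta^2\overline V.\label{dec2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{curve}, the sum of the sizes of the $i$-fronts in $J$ is the increment of $w_i$ across $J$, up to $C\delta^2\overline V$. This gives \eqref{dec2}.

At an event there is at most one incoming $i$-rarefaction. If there is one, we call it the parent of the outgoing $i$-rarefactions. Their total strength exceeds that of the parent by at most the defect. Rarefactions without a parent are either emitted or have total strength at most the defect. Follow backward the ancestors of the $i$-rarefactions in $J$. They stay in $\Gamma$. The fronts whose ancestry does not reach time $s$ have total strength at most $(E_i+\cI+\cS)(\Gamma)$, and $\cS(\Gamma)\le C(t-s)\overline V$.

Write $s=t_k$, and group the other fronts according to the point from which they descend at time $s$. There are at most $N_k$ groups. For one group, let $X^-\le X^+$ be the lines of ancestors of its leftmost and rightmost members, and let $I(t')=[X^-(t'),X^+(t')]$. Since $i$-rarefactions do not meet, the intervals of different groups are disjoint at all times. Let $\mathcal E$ be the sum of the defects of the events in $I$ after time $s$, and let $m_i(t')$ be the sum of the sizes of the $i$-fronts in $I(t')$.

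At an event on $X^\pm$, an $i$-front that arrives from outside $I$ is a shock, and all outgoing $i$-fronts are rarefactions. So $m_i$ can increase only through defects. The strength of the $i$-shocks in $I$ is initially zero, and it too can increase only through defects. Therefore
\begin{equation}\label{mi}
m_i(t')\ge m_i(t)-\mathcal E\ge V_i^+(t;I(t))-2\mathcal E .
\end{equation}

Consider a time without events at which $X^-<X^+$. Let $x_\alpha$ be the positions of the fronts strictly inside $I$, let $m_j$ be the sum of the sizes of the $j$-fronts among them, and let $\kappa'=\partial\lambda_i/\partial w_j(0)$. The speeds $\dot X^\pm$ differ by $O(\varepsilon_k)$ from the inner traces of $\lambda_i$. Up to errors $O(\delta V(t';I(t'))+\varepsilon_k)$ we thus have
\begin{gather*}
\dot X^+-\dot X^-\simeq\sum_\alpha[\lambda_i]_\alpha\simeq\kappa_im_i+\kappa'm_j,\\
\frac{d}{dt'}\int_Iw_j\,dx=w_j(t',X^-+)(\dot X^+-\dot X^-)+\sum_\alpha[w_j]_\alpha(\dot X^+-\dot x_\alpha)\simeq(\Lambda_i-\Lambda_j)m_j .
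\end{gather*}
The terms in $m_j$ cancel in the derivative of the corrected width
\[
\ell(t')=\int_{I(t')}\Big(1+\frac{\kappa'w_j}{\Lambda_j-\Lambda_i}\Big)dx ,
\]
and \eqref{mi} gives
\[
\dot\ell\ge\kappa_iV_i^+(t;I(t))-C\big(\mathcal E+\delta V(t';I(t'))+\varepsilon_k\big).
\]
This also holds while $X^-=X^+$, because then $m_i\le2\varepsilon_k$. The function $\ell$ is nonnegative. It is continuous except at sampling times, where it is multiplied by $1+O(h)$. Integrating, we get
\[
(t-s)V_i^+(t;I(t))\le C|I(t)|+C\int_s^t\big(\mathcal E+\delta V(t';I(t'))+\varepsilon_k\big)dt' .
\]
Summing over the groups and using \eqref{eps} proves \eqref{dec}.
\end{proof}

\subsection{Local bounds on the variation}

Let $r_0\le\min(1,L/2)$ be a constant, to be fixed in the next proof, and assume $20h\le\min(\tau,r_0)$. For a point $P=(t,x)$ of an edge define the scale
\[
R(P)=\min\big\{r_0,\ \ t+h,\ \ h+\dist(x,\text{inlet}),\ \ \tau+\dist(x,\text{mixed ends})\big\}\ge h,
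\]
where a term is omitted if the edge has no such end. The \emph{box} of $P$ is the set of points $(t',x')$ of the domain with $0\le t-t'\le R(P)/20$ and $|x'-x|\le R(P)/20$.

\begin{prop}\label{proploc}
If $r_0$ and $\delta$ are small enough, the box of every point $P=(t,x)$ is contained in an isolated strip $D$ over some $[s,t]$, $t-s\le1$, with $F(D)\le C$. Consequently $\cI(D)\le C\sup_D|w|^2$, and $V(t;[0,L])\le C/h$.
\end{prop}

\begin{proof}
Let $r=R(P)/20$. Together with the bound on $F$, we prove that
\begin{equation}\label{ind}
V(t;[x-r,x+r]\cap[0,L])\le V_*
\end{equation}
for a suitable constant $V_*\ge6$. We argue by induction on the index $k$ such that $t\in[t_k,t_{k+1})$. In this proof the constants $C$ depend neither on $V_*$ nor on $r_0$.

\emph{Step 1: the case $r<h$.} Either $t<19h$, or $x$ is within $19h$ of an inlet, say $x=0$. In the first case take the strip $\{|x'-x|\le r+t-t'\}$ over $[0,t]$. In the second take $\{x'\le21h-c_0(t-t')\}$, starting from the last sampling time at which its section is empty, or from $0$ if there is none. This strip is isolated because all fronts move to the right faster than $c_0$. In both cases the strip has height $O(h)$ and contains a bounded number of initial jumps and of emissions. So $F\le C\delta+\cI+\cS$, and Lemma \ref{lemint}(ii) gives $F\le6$.

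\emph{Step 2: a bound depending on $V_*$ when $r\ge h$.} Now $t\ge19r$. Choose sampling times $s_1\in[t-2r,t-r]$ and $s_0\in[s_1-2r,s_1-r]$. Let $D_0=\{|x'-x|\le r+t-t'\}$ over $[s_0,t]$. It stays within $5r$ of $x$ and meets no inlet.

If $D_0$ meets no mixed end, set $D=D_0$. Then $E(D)=0$. Otherwise $20r\le\tau+5r$, so $\tau\ge15r$. In that case let $D$ be the union of the strips
\[
\{\dist(x',\text{end})\le6r+t-t'\}\quad\text{over }[s_0,t],
\]
for all mixed ends and all outlets of the network. These strips are disjoint, and one of them contains $D_0$.

In both cases each base has length at most $10r$, and $R\ge15r$ on it. By the induction hypothesis its strength is at most $7V_*$. In the second case, a family that exits in one of the strips is not emitted in that strip. So \eqref{balance} bounds the exiting strength by $C(V_*+\cI+\cS)$. Moreover, for a subcritical component,
\[
\sum_{s_0<t_k\le t}|d_i^k-d_i^{k-1}|\le\mathrm{TV}(d_i;[s_0-h,t])\le1,
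\]
since $t-s_0+h\le5r\le\tau$. By \eqref{emit}, in both cases $F\le C(V_*+\cI+\cS)$, and this remains true if $D$ is stopped after any event. Lemma \ref{lemint} gives $F(D)\le CV_*$. If $r_0$ and $\delta$ are small enough in terms of $V_*$, it also gives
\begin{equation}\label{one}
\cI(D)+\cS(D)+(\delta+r_0)F(D)\le1 .
\end{equation}

\emph{Step 3: a bound independent of $V_*$.} We claim that the strength emitted in $D$ during $(s_1,t]$ is at most $C$. Only the second case needs a proof. Consider a mixed end or an outlet, a family $i$ that exits there, and the interval $J_1$ of points within $2r$ of this end. Apply Lemma \ref{lemdec} to $J_1$ on $[s_0,s_1]$. The tube lies in $D$ and $E_i(\Gamma)=0$, so \eqref{one} gives $V_i(s_1;J_1)\le C$. By \eqref{balance} in the strip $\{\dist(x',\text{end})\le2r-(t'-s_1)\}$, the strength exiting during $(s_1,t]$ is at most $C$. The claim now follows from \eqref{emit}.

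Finally apply Lemma \ref{lemdec} to $[x-r,x+r]\cap[0,L]$ on $[s_1,t]$, for both families. By the claim and \eqref{one}, the left side of \eqref{ind} is at most a constant $C$. We choose $V_*$ larger than this constant, and then $r_0$ and $\delta$. This closes the induction. The last two assertions follow from Lemma \ref{lemint}(i) and from $R\ge h$.
\end{proof}

From now on $r_0$ is fixed. We normalize the weights so that $\psi_i\le1$, and we set $T_*=L/c_0+3$. The solution is still assumed small enough for Proposition \ref{proploc}. In order to obtain decay, we now fix a time $t$ and let $\delta$ be any small number such that
\begin{equation}\label{window}
h\le\delta^2,\qquad |w_k(t',x)|\le\delta\psi_k(x)\quad\text{for all $k$, $x$ and all }t'\in[t-T_*,t]\cap\R_+ .
\end{equation}
All the points, tubes and strips used below lie in this time window, so the previous estimates apply to them with this $\delta$.

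\begin{cor}\label{corfine}
Let $200h\le r\le2\delta^{3/4}$, and let $(\bar t,\bar x)$ satisfy $\bar t\ge r$ and $r\le\bar x\le L-r$. For every interval $J$ within $r/100$ of $\bar x$,
\[
V(\bar t;J)\le C\big(|J|/r+\delta^{3/4}\big),\qquad V_i^+(\bar t;J)\le C\big(|J|/r+\delta^{3/2}\big).
\]
\end{cor}

\begin{proof}
We have $R(\bar t,\bar x)\ge r$. In $[\bar t-r/20,\bar t\,]\times[\bar x-r/20,\bar x+r/20]$ there is thus no emission, $V\le C$ and $\cI\le C\delta^2$. Apply Lemma \ref{lemdec} over a duration between $r/200$ and $r/100$. This gives the first bound at all times in $[\bar t-r/100,\bar t\,]$, for all intervals within $r/50$ of $\bar x$. Apply it once more below $(\bar t,J)$. The sections of the tube have length at most $|J|+C\delta r$, so now $\overline V\le C(|J|/r+\delta^{3/4})$. The second bound follows from \eqref{dec}.
\end{proof}

\subsection{An approximate maximum principle}

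Fix a family $i$. Let $\Sigma=\{t'=0\}\cup\{x=L-l_i\}$ be the set through which it enters. For $P=(\bar t,\bar x)$, the line $X(t')=\bar x-\Lambda_i(\bar t-t')$ first meets $\Sigma$, going backward, at a time $\bar t-\theta$. We call $\theta\le L/c_0$ the \emph{age} of $P$, and the meeting point its \emph{foot}.

Along this line, the shocks of the other family change $w_i$ by $O(\delta^2)$ in each box. Near $\Sigma$ the number of boxes is unbounded as $h\to0$. The following lemma crosses all of them at once. It uses entropies supported in a half plane, as in \cite{PT}.

\begin{lem}\label{lementry}
Let $P$ have age $r\in[h\delta^{-3/4}/4,\ 2\delta^{3/4}]$ and lie at distance at least $c_0r/4$ from both ends. Assume that $|w_i|\le b\le\delta$ at the points of $\Sigma$ that are not later than $P$ and lie within $\delta$ of its foot. Then $|w_i(P)|\le b+C\delta^{5/4}$.
\end{lem}

\begin{proof}
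Let $(\eta,q)$ be an entropy pair with Lipschitz constant $\mathcal L$ on $\{|w|\le\delta\}$. Its production $[q]-\dot x[\eta]$ on a rarefaction front is $O(\mathcal Lh^3|\sigma|)$. On a shock of a family $k$ with left state $w$, \eqref{curve} gives
\begin{equation}\label{prod}
[q]-\dot x[\eta]=-\int_\sigma^0\big((\lambda_k-\bar\lambda)\,\partial_k\eta\big)(w+\xi e_k)\,d\xi+O\big(\mathcal L(|\sigma|^3+h^3|\sigma|)\big),
\end{equation}
where $\bar\lambda$ is the mean of $\lambda_k$ on the segment. Since $V\le C/h$, the terms $h^3|\sigma|$ sum to $O(h^2)=O(\delta^4)$ at each time, and they are absorbed in the bounds below.

Let $J=[\bar x-\delta r,\bar x+\delta r]$ and let $\Gamma$ be the whole $i$-tube below $(\bar t,J)$ in $\{t'\ge0\}$. Its width is $O(\delta r)$. It meets $\Sigma$ only within $C\delta r\le\delta$ of the foot, and it does not meet the other end.

\emph{Step 1: dissipation in the tube.} We claim that
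\begin{equation}\label{diss}
\int\sum_{\text{shocks in }\Gamma(t')}|\sigma|^3\,dt'\le C\delta^{5/2}r .
\end{equation}
For $t'\ge\bar t-r+\delta^{1/2}r$, apply Corollary \ref{corfine} at $(t',X(t'))$ with radius $c_0\delta^{1/2}r/4\ge200h$. It gives $V(t';\Gamma(t'))\le C\delta^{1/2}$, which is enough for these times.

The rest of $\Gamma$ lies in a rectangle with sides $O(\delta^{1/2}r)$. For $\eta_0$ we have $\mathcal L\le C\delta$, and the functions $\lambda_k$ and $\partial_k\eta_0$ in \eqref{prod} have derivatives at least $c$ with respect to $\xi$. So each shock produces at most $-c|\sigma|^3$. Integrate the balance of $\eta_0$ over the rectangle. The entropy and its flux are $O(\delta^2)$, and each sampling time changes $\eta_0$ by $O(h\delta^2)$. Hence the integral of $\sum|\sigma|^3$ over the rectangle is at most $C\delta^2\cdot\delta^{1/2}r$. This proves \eqref{diss}.

\emph{Step 2: an integral bound.} Let $\bar\eta$ be the entropy equal to $0$ on $\{w_i=b\}$ and to $w_i-b$ on $\{w_j=0\}$. Its flux $\bar q$ is constant on $\{w_i=b\}$, and we take this constant to be $0$. Then
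\[
(\eta,q)=(\bar\eta,\bar q)\,\mathbf 1_{\{w_i>b\}}
\]
is a Lipschitz entropy pair, uniformly in $b$. Since $\partial_i\bar\eta=1+O(\delta)$, integration from $\{w_i=b\}$ gives
\[
\eta\ge\tfrac12(w_i-b)_+,\qquad|q-\Lambda_i\eta|\le A\delta\,\eta .
\]
The second inequality shows that no entropy flows into $\Gamma$ through its sides. Also $\eta=q=0$ on $\Gamma\cap\Sigma$.

In \eqref{prod}, for both $k=i$ and $k=j$, the function $\partial_k\eta$ is a nondecreasing function of $\xi$ plus $O(|\sigma|)$. As $\lambda_k-\bar\lambda$ is increasing with mean zero, a shock produces at most $C|\sigma|^3$. Each of the $O(r/h)$ sampling times adds at most $Ch\delta\cdot\delta r$ to the integral of $\eta$. With \eqref{diss} we obtain
\begin{equation}\label{L1}
\int_J(w_i(\bar t,y)-b)_+\,dy\le C\delta^{5/2}r+C\delta^2r^2\le C\delta^{5/2}r .
\end{equation}

\emph{Step 3: the pointwise bound.} Let $J'=[\bar x-\delta^{5/4}r,\bar x]$. By \eqref{curve} and Corollary \ref{corfine} with radius $c_0r/4$, for every $y\in J'$,
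\[
w_i(P)\le w_i(\bar t,y)+V_i^+(\bar t;J')+C\delta^2V(\bar t;J')\le w_i(\bar t,y)+C\delta^{5/4}.
\]
Averaging over $J'$ and using \eqref{L1} gives $w_i(P)\le b+C\delta^{5/4}$. For the lower bound, construct $\bar\eta$ with $-b$ in place of $b$, use the entropy $-\bar\eta\,\mathbf 1_{\{w_i<-b\}}$, and average to the right of $\bar x$.
\end{proof}

\begin{prop}\label{propmax}
Assume \eqref{Hint} and \eqref{window}. Let $P=(t,x)$ have age $\theta$ and foot $(t-\theta,x_0)$. Let $b$ be the supremum of $|w_i|$ over the points of $\Sigma$ that are not later than $t$ and lie within $\delta^{1/2}$ of the foot. Then
\begin{equation}\label{max}
|w_i(P)|\le\delta\psi_i(x)-e^{-M_{ii}\theta}\big(\delta\psi_i(x_0)-b\big)+C\big(\delta^{5/4}+\delta^2\ln(1/\tau)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma$ be the $i$-tube below $(t,\{x\})$, and extend the weights by constants outside $[0,L]$. Set
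\[
\pi(t')=\prod_{t'<t_k\le t}(1-hM_{ii})=e^{-M_{ii}(t-t')}+O(h),\qquad m(t')=\pi(t')\sup_{\Gamma(t')}|w_i|,
\]
with $\sup\emptyset=0$.

\emph{Step 1: one box.} Suppose that the part $\Gamma'$ of $\Gamma$ over $[s',s'']$ lies in a box. We claim that
\begin{equation}\label{box}
m(s'')\le\max\Big\{m(s'),\ \sup_{\Gamma'\cap\Sigma}\pi|w_i|\Big\}+\delta|M_{ij}|\sum_{s'<t_k\le s''}h\,\pi(t_k)\psi_j(X(t_k))+C\delta^2 .
\end{equation}
Let $D$ be the strip of Proposition \ref{proploc}. Let $z(t',y)$ be the sum of the jumps of $w_i$ across the $j$-fronts of $D(t')$ to the left of $y$, and let $v=w_i-z$. By \eqref{curve}, $|z|\le C\delta^2$. The function $v$ jumps only across $i$-fronts, and these do not enter $\Gamma$ through its sides. It is also monotone across every outgoing fan. Hence $\pi\sup_{\Gamma(t')}|v|$ can increase only in the following ways.
\begin{itemize}
\item A collision in $D$ leaves the total jump of $w_i$ unchanged. So it shifts $z$ on its right by at most the defect. These shifts sum to at most $\cI(D)\le C\delta^2$.
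\item A $j$-front that leaves $D$, or is emitted in $D$, shifts $z$ by at most $C\delta^2|\sigma|$. These shifts sum to at most $C\delta^2F(D)\le C\delta^2$.
\item The emission of an $i$-wave in $\Gamma$ creates values of $v$ between an existing value and the new boundary value. The latter is within $C\delta^2$ of a value of $w_i$ on $\Gamma'\cap\Sigma$.
\item At time $t_k$, the source changes $\pi w_i$ by $-h\pi(t_k)(M_{ij}w_j+O(\delta^2))$, and $|w_j|\le\delta\psi_j(X(t_k))+C\delta^2$ in $\Gamma$. It changes $\pi z$ by $O(h\delta^2)$, by \eqref{curve} and \eqref{defect}.
\end{itemize}
This proves \eqref{box}.

\emph{Step 2: counting the boxes.} Set $r=0$ if $\theta\le h\delta^{-3/4}$, and $r=\min(\theta/2,\delta^{3/4})$ otherwise. Let $0\le s\le\theta-r$ and $P_s=(t-s,X(t-s))$. The time of $P_s$ is at least $\theta-s$. Its distance to the end $L-l_i$ is at least $c_0(\theta-s)$. Its distance to the end $l_i$, which is not an inlet, is at least $c_0s$. Therefore
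\[
R(P_s)\ge c\min\{\tau+s,\ h+\theta-s\},\qquad h+\theta-s\ge c\,\delta^{3/4}\theta .
\]
In particular the width $2A\delta s$ of the tube is at most $C\delta^{1/4}R(P_s)$. Since $|\Lambda_i|\le1/2$, the box of $P_s$ contains the part of $\Gamma$ over its time interval. Start from $s=0$ and advance by steps $R(P_s)/20$. The two inequalities show that $s=\theta-r$ is reached after at most $C(\ln(1/\tau)+\ln(1/\delta))$ steps.

\emph{Step 3: reaching $\Sigma$.} If $r=0$, the rest of $\Gamma$ is within $C\delta\theta\le h/20$ of the foot, and one more box covers it. On $\Gamma\cap\Sigma$ we have $\pi|w_i|\le e^{-M_{ii}\theta}b+C\delta^2$.

If $r>0$, then $r\ge h\delta^{-3/4}/2$, and $\Gamma$ does not meet $\Sigma$ after time $t-\theta+r$. The points of $\Gamma(t-\theta+r)$ have ages in $[r/2,2r]$. They lie at distance at least $c_0r/2$ from both ends, and their feet are within $C\delta$ of the foot of $P$. Lemma \ref{lementry} gives $m(t-\theta+r)\le e^{-M_{ii}\theta}b+C\delta^{5/4}$.

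In both cases, iterating \eqref{box} and replacing the Riemann sum by an integral,
\[
|w_i(P)|\le e^{-M_{ii}\theta}b+\delta\int_0^\theta e^{-M_{ii}s}|M_{ij}|\psi_j(x-\Lambda_is)\,ds+C\big(\delta^{5/4}+\delta^2\ln(1/\tau)\big).
\]
By \eqref{Hint} the integrand is at most $-\frac{d}{ds}\big(e^{-M_{ii}s}\psi_i(x-\Lambda_is)\big)$. This gives \eqref{max}.
\end{proof}

\subsection{End of the proof}

At a sampling time the traces satisfy $w_{\rm in}=Kw_{\rm out}+\bd^k+O(\delta^2)$. Until the next one, $w_{\rm in}$ changes only when a shock of the other family exits at a mixed end. By \eqref{curve} and Proposition \ref{proploc} these changes sum to $O(\delta^2)$. At time $0$ we have $|w|\le C\|\bu_0\|_\infty$. By \eqref{Hbd}, there is therefore a constant $\vartheta<1$ such that the number $b$ of Proposition \ref{propmax} satisfies
\[
b\le\vartheta\,\delta\psi_i(x_0)+C\delta^{3/2}+CY(t),\qquad
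Y(t):=\mathbf 1_{\{t\le T_*\}}\|\bu_0\|_\infty+\esssup_{[t-T_*,t]\cap\R_+}|\bd| .
\]

Let $Z(t)=\sup_{i,x}|w_i(t,x)|/\psi_i(x)$, and take for $\delta$ the larger of $h^{1/2}$ and $\sup_{[t-T_*,t]\cap\R_+}Z$. Then \eqref{max} gives, for some $c_1>0$,
\[
Z(t)\le(1-2c_1)\delta+C\delta\big(\delta^{1/4}+\delta\ln(1/\tau)\big)+CY(t).
\]
Hence there is a constant $\delta_*>0$ such that, as long as
\begin{equation}\label{boot}
\max\Big\{h^{1/2},\ \sup_{[0,t]}Z\Big\}\ln(1/\tau)\le\delta_*,
\end{equation}
all the smallness assumptions made above hold and $Z(t)\le(1-c_1)\delta+CY(t)$. Choose $\gamma>0$ with $(1-c_1)e^{\gamma T_*}<1$. Multiplying by $e^{\gamma t}$ and taking the supremum over the past, we find
\begin{equation}\label{ISSh}
Z(t)\le C\Big(e^{-\gamma t}\|\bu_0\|_\infty+\esssup_{s\in[0,t]}\big(e^{-\gamma(t-s)}|\bd(s)|\big)+h^{1/2}\Big).
\end{equation}

If \eqref{ISSh} holds before some event time, then just after it $Z\le C'(\|\bu_0\|_\infty+\|\bd\|_\infty+h^{1/2})$. The same bound holds at time $0$. Take $\delta_0$ small in \eqref{small}, independently of $\tau$, and then $h$ small. Then \eqref{boot}, and with it \eqref{ISSh}, holds until the next event time. Events do not accumulate (Appendix \ref{appfinite}), so $\bu^h$ is global and satisfies \eqref{ISSh}. As $h\to0$, a subsequence converges in $L^1(0,L)$, at every time, to an entropy solution (Appendix \ref{applimit}). This solution satisfies \eqref{ISS}. \qed

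\section{Case $n=2$ and proof of Theorem \ref{thneg}}\label{secneg}

We switch the disturbance on and off repeatedly. Each cycle sends a shock and a rarefaction into the domain and shifts the outgoing Riemann coordinate by about $\delta^3$. The cycles are accelerated so that no wave has time to return. A similar cubic drift under trains of shocks and rarefactions is used for the $p$-system in \cite{BCZ}.

\emph{Step 1: the cubic coefficient.} Let $U(\xi)$ be the state with $w=(0,\xi)$. Differentiating $f'(U)U'=\lambda_2U'$ at $0$ gives $(\Lambda_2-\Lambda_1)U_1''(0)=\partial^2f_1/\partial u_2^2(0)$. Consider the $2$-shock of size $\sigma$ with left state $0$. Its speed is $s=\Lambda_2+\kappa_2\sigma/2+O(\sigma^2)$, and by \eqref{curve} the first Rankine--Hugoniot relation reads
\[
\int_0^\sigma\big(\lambda_2(U(\xi))-s\big)U_1'(\xi)\,d\xi+(\Lambda_1-\Lambda_2)a_2(0,0)\sigma^3=O(\sigma^4).
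\]
The integral is $\kappa_2U_1''(0)\sigma^3/12+O(\sigma^4)$. By \eqref{generic},
\[
a_2(0,0)=\frac{\kappa_2}{12(\Lambda_2-\Lambda_1)^2}\,\frac{\partial^2f_1}{\partial u_2^2}(0)\ne0 .
\]
Fix a small $\delta_1>0$ such that $\{|w|\le3\delta_1\}\subset\Omega$, and such that $a_2(w,\sigma)$ stays away from $0$ for $|w|,|\sigma|\le3\delta_1$. Let $\delta\le\delta_1$ be small.

\emph{Step 2: an explicit solution.} Fix $T>0$ so small that no wave travels a distance $L/3$ in time $T$. For $\nu\in(0,1/2]$ to be chosen, let
\[
s_m=T\big(1-(1-\nu)^m\big),\qquad\text{so that}\qquad s_{m+1}-s_m=\nu(T-s_m).
\]
Let $p$ be the largest integer with $s_p-s_{p-1}\ge\tau$, or $p=0$ if there is none. Take $d_1=0$. Let $d_2$ jump alternately from $0$ to $\delta$ and from $\delta$ to $0$ at the times $s_0=0,s_1,\dots,s_p$, and stay constant afterwards. An interval of length $\tau$ contains at most two jumps, so $\bd\in\cD_\tau$.

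At each switching time, solve the boundary problem as in step 3 of the scheme, with exact shocks and centered rarefactions. This emits a $2$-wave at $x=0$ and a $1$-wave at $x=L$. If a trace leaves $\{|w|\le\delta_1\}$, we make no further switch, and \eqref{lower} holds. The Jacobian of the boundary problem is close to $\mathrm{diag}(\pm1)$, so both strengths are at most $3\delta/2$. The $2$-wave is a shock of strength at least $\delta/2$ when $d_2$ increases, and a rarefaction when $d_2$ decreases.

Two consecutive waves from the same end share a state, so their speeds differ by at most $C_1\delta$ (a wave of size zero is regarded as a characteristic line). At time $s_{m+1}$, the wave emitted at $s_m$ has traveled at least $c_0\nu(T-s_m)$. With $\nu=2C_1\delta/c_0$, no two waves meet during $[0,T]$. The juxtaposition of these waves is thus an exact, piecewise smooth entropy solution. It is the only entropy solution, by Appendix \ref{appuniq}.

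\emph{Step 3: the drift.} Assume that all the switches are made. By \eqref{curve}, the rarefactions leave $w_1(t,0)$ unchanged. Each shock moves it by at least $c\delta^3$, always in the same direction. There are at least $p/2$ shocks, and the inequality $T\nu(1-\nu)^p<\tau$ gives $2\nu p\ge\ln(T\nu/\tau)$. Hence
\[
\sup_{t\le T}\|\bu(t,\cdot)\|_\infty\ge c\,\delta^2\Big(\ln\frac1\tau-\ln\frac1{T\nu}\Big).
\]
The first shock alone shows that the left side is at least $c\delta$, which exceeds $c\delta^2\ln(1/(T\nu))$ for small $\delta$. Adding the two bounds proves \eqref{lower}. \qed

\section*{Conclusion}

For networks of genuinely nonlinear $2\times2$ systems, the dissipativity conditions of the $C^1$ theory stabilize entropy solutions whose data are small in amplitude only. Robustness to boundary disturbances depends on the regime. It holds for all small bounded disturbances in the supercritical regime, and generically only down to time scales of order $e^{-c/\delta}$ in the subcritical one. We have not treated linearly degenerate fields, nonuniform steady states, or uniqueness for general $L^\infty$ data.

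\appendix

\section{The events do not accumulate}\label{appfinite}

Suppose that events first accumulate at $T^*\in(t_k,t_{k+1}]$, on some edge. By Proposition \ref{proploc} and $R\ge h$, the sum of the defects on $[t_k,T^*)$ is finite. Consider the sum of $(\sigma-\varepsilon_k)_+$ over the rarefaction fronts. A collision increases it by at most the defect, and a splitting then decreases it by more than $\varepsilon_k$. So there are finitely many splittings. After the last one the number of fronts does not increase, and it is eventually constant. From then on no front exits, and each collision produces a $1$-front on the left and a $2$-front on the right.

Number the fronts from left to right. Take a maximal block of consecutive fronts in which each adjacent pair collides infinitely often. All the fronts of the block converge to one point as $t\to T^*$. The first one eventually collides only with its right neighbor, so it is eventually a $1$-front. Similarly the last one is eventually a $2$-front. Their distance then increases, which is a contradiction.

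\section{Passage to the limit}\label{applimit}

Fix $0<a<T$. For $t\ge a$, and at distance at least $a$ from the inlets, $R$ is bounded below independently of $h$. By Proposition \ref{proploc} the variation of $\bu^h(t,\cdot)$ is uniformly bounded there. Hence
\[
\|\bu^h(t,\cdot)-\bu^h(t',\cdot)\|_{L^1}\le C_{a,\tau}(|t-t'|+h)+Ca\qquad\text{for }t,t'\ge a .
\]
By Helly's theorem and a diagonal argument, a subsequence converges in $L^1(0,L)$ at every time. The limit $\bu$ is continuous from $(0,\infty)$ to $L^1$, and $\bu(t,\cdot)\in BV_{\rm loc}(0,L)$ for $t>0$.

The traces at the mixed ends and at the outlets change only through exits, emissions and the source. They are thus bounded in $BV(a,T)$, and we may assume that they converge almost everywhere. They differ by $O(h)$ in $L^1(a,T)$ from their values at the preceding sampling time, where the boundary condition holds exactly. The traces at the inlets are constant between sampling times, and $\bd^{\lfloor t/h\rfloor}\to\bd$ in $L^1(0,T)$. So the traces at the inlets converge as well, and the limits satisfy \eqref{bc}.

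For a smooth convex entropy, each front produces at most $Ch^3|\sigma|$, and these terms sum to $O(h^2)$. At time $t_k$ the entropy changes by $-h\,\eta'(u^h)B(u^h)+O(h^2)$. Integrating by parts against $\varphi$ and letting $h\to0$ gives \eqref{ent}. Finally, \eqref{ent} implies that $u(t,\cdot)\rightharpoonup u_0$ and $\limsup\int\eta_0(u(t,x))\,dx\le\int\eta_0(u_0)\,dx$ as $t\to0$. By strict convexity, $\bu$ is continuous in $L^1$ at $t=0$.

\section{Uniqueness of the solution of Section \ref{secneg}}\label{appuniq}

We use the relative entropy method \cite{DiP79,Dafermos}, with a shifted shock as in \cite{LV}. Let $U$ be the explicit solution and $u$ any entropy solution with the same data. By continuity in $L^1$, it suffices to show that $u(t_*,\cdot)=U(t_*,\cdot)$ implies $u=U$ for a short time after $t_*$.

For an entropy of the form \eqref{quad}, set
\begin{gather*}
\eta(u|U)=\eta(u)-\eta(U)-\eta'(U)(u-U),\qquad q(u|U)=q(u)-q(U)-\eta'(U)(f(u)-f(U)),\\
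f(u|U)=f(u)-f(U)-f'(U)(u-U).
\end{gather*}
With $|\Lambda_i|\le1/2$ and $\Omega$ small, we have $|q(u|U)|\le\eta(u|U)$. For a short time after $t_*$, cover the domain by finitely many shrinking trapezoids $D$, with sides of slope $\pm1$ or lying on one end, in each of which $U$ contains at most one wave. By symmetry we describe only $2$-waves and the end $x=0$. We claim that
\begin{equation}\label{rel}
c\int_{D(t)}|u-\widetilde U|^2dx\le\int_{t_*}^tq(u|U)(s,0)\,ds,
\end{equation}
where the right side is replaced by $0$ if $D$ does not touch the boundary. Here $\widetilde U=U$, except that a shock is moved to a Lipschitz curve $X(t)$.

\emph{Rarefactions and constant states.} Where $U$ is locally Lipschitz, \eqref{ent} gives the classical inequality
\[
\partial_t\eta(u|U)+\partial_xq(u|U)\le-\eta''(U)\big(\partial_xU,f(u|U)\big).
\]
Let $\zeta=w_2(U)$ and $r_k=\partial u/\partial w_k$ at $U$. Then $\partial_xU=r_2\partial_x\zeta$, $\partial_x\zeta\ge0$ and $\partial_t\zeta=-\lambda_2\partial_x\zeta$. Write $u-U=v_1r_1+v_2r_2$. Since $\eta''(r_1,r_2)=0$ and $\kappa_2>0$,
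\[
q(u|U)-\lambda_2(U)\eta(u|U)\le-cv_1^2+C|v|^3,\qquad\eta''\big(r_2,f(u|U)\big)\ge cv_2^2-Cv_1^2-C|v|^3 .
\]
For $\mu$ large and $\Omega$ small it follows that $\partial_t(e^{\mu\zeta}\eta(u|U))+\partial_x(e^{\mu\zeta}q(u|U))\le0$. The weight is constant along $x=0$. Integrating over $D$ from time $t_*+\epsilon$ and letting $\epsilon\to0$ gives \eqref{rel}.

\emph{Shocks.} Let $U_L$ and $U_R$ be the two states. Let $S(\xi)$ be the $2$-Hugoniot curve with $S(0)=U_R$, parametrized so that its speed $s(\xi)$ increases. Then $U_L=S(\xi_0)$ with $\xi_0>0$. Set $H(\xi)=q(S(\xi)|U_L)-s(\xi)\eta(S(\xi)|U_L)$. The differentiated Rankine--Hugoniot relation $(f'(S)-s)S'=s'(S-U_R)$ gives
\[
H'(\xi)=s'(\xi)\big(\eta(U_R|S(\xi))-\eta(U_R|U_L)\big),\qquad H(\xi_0)=0 .
\]
As $\eta(U_R|S(\xi))$ increases for $\xi\ge0$, we have $H\ge0$ there, and $H(0)>0$. We can thus choose $\lambda_*$ slightly larger than $\lambda_2(U_R)$ with $q(U_R|U_L)-\lambda_*\eta(U_R|U_L)\ge0$.

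The function $\beta(u)=\max\{\lambda_*,\ q(u|U_R)/\eta(u|U_R)\}$ equals $\lambda_*$ near $U_R$, so it is continuous. By Filippov's theorem \cite{Fil}, there is a Lipschitz curve $X$, starting from the position of the shock at time $t_*$, whose speed lies almost everywhere between $\beta(u_-)$ and $\beta(u_+)$, where $u_\pm=u(t,X(t)\pm)$. For a constant state $W$, write $\Phi_W(u)=q(u|W)-\dot X\eta(u|W)$. By \eqref{ent}, for almost every $t$ the Rankine--Hugoniot relation holds along $X$, and $\Phi_W(u_+)\le\Phi_W(u_-)$.

By the choice of $\beta$, one of the numbers $\Phi_{U_R}(u_\pm)$ is nonpositive, so $\Phi_{U_R}(u_+)\le0$. Integrating the balance of $\eta(u|U_R)$ to the right of $X$ shows that $u=U_R$ there. Consequently, either $u_-=U_R$ and $\dot X=\lambda_*$, or $u_-=S(\xi)$ and $\dot X=s(\xi)$ with $\xi>0$. In both cases $\Phi_{U_L}(u_-)\ge0$. Integrating the balance of $\eta(u|U_L)$ to the left of $X$ gives \eqref{rel}.

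\emph{The boundary terms.} In \eqref{quad}, take $(\alpha_1,\alpha_2)=(\alpha,1)$ near $x=0$ and $(\alpha_1,\alpha_2)=(1,\alpha)$ near $x=L$. Add the two corresponding inequalities \eqref{rel}. If $\Omega$ is small in terms of $\alpha$, the sum of the boundary fluxes is at most
\[
C|\bu_{\rm in}-U_{\rm in}|^2-c\,\alpha|\bu_{\rm out}-U_{\rm out}|^2,
\]
with $C$ and $c$ independent of $\alpha$. By \eqref{bc}, $|\bu_{\rm in}-U_{\rm in}|\le C|\bu_{\rm out}-U_{\rm out}|$, so this sum is nonpositive for $\alpha$ large. Hence $u=\widetilde U$ in every trapezoid. The Rankine--Hugoniot relation then forces each curve $X$ to be the original shock line, and $u=U$.

\end{document}
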